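\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\Span}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Pieri-type formulas in every degree and dimension]
{Pieri-type formulas for isotropic Grassmannians via triple intersections of every degree and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Pieri-type formula for maximal isotropic Grassmannians from finite triple intersections to triple intersections of any dimension in spaces of rational curves of any degree. The Hirzebruch genus replaces the number of points. The result is a closed formula in a ring that deforms equivariant $K$-theory in a quantum and a motivic direction at once. It specializes to a Pieri-type formula in equivariant quantum $K$-theory, and it shows that the Euler characteristics of these intersections are periodic in the degree. The proof rests on an isomorphism between spaces of curves of different degrees, and it covers all odd orthogonal and symplectic Grassmannians.
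\end{abstract}

\maketitle

\section*{Introduction}

In this paper we remove two restrictions from the Pieri-type formula for a Grassmannian $X$ of maximal isotropic subspaces. That formula counts the points in a finite intersection of three Schubert varieties, one of them special, and Sottile~\cite{So} proved it by describing this intersection. We let the intersection have any dimension. We also let it take place in the space of maps $f\colon\PP^1\to X$ of any degree, with the three conditions imposed on $f(0)$, $f(1)$, and $f(\infty)$. As in~\cite{So}, the special condition is imposed through an incidence variety of lines. We measure the intersection by its Hirzebruch genus $\chi_t$, which is the Euler characteristic when $t=1$.

These genera define an associative product $\star$, depending on $t$, on a parameter $q$ for the degree, and on the characters of a maximal torus. Our main result, Theorem~\ref{thm:pieri}, is a closed formula for multiplication by a special class. Its coefficients are sums over the subwords of a single word, and its dependence on $q$ is explicit. One consequence is that the Euler characteristic of the triple intersection is the same for all nonzero curve classes in the orthogonal case, and depends only on the parity of the (positive) degree in the symplectic case.

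The formula in cohomology is due to Hiller and Boe~\cite{HB}; see also~\cite{PR}. It was extended to quantum cohomology by Kresch and Tamvakis~\cite{KT1,KT2}, to non-maximal Grassmannians by Buch, Kresch, and Tamvakis~\cite{BKT}, to $K$-theory by Buch and Ravikumar~\cite{BR}, to equivariant cohomology by Li and Ravikumar~\cite{LR} (see also~\cite{Tr}), and to quantum $K$-theory by Buch, Chaput, and Perrin~\cite{BCP1}. All of these theories belong to the value $t=0$. For general $t$ and $q=0$, ordinary Grassmannians have the Pieri formula of~\cite{FGSX} and the puzzle rule of~\cite{KZ}. We know of no earlier Pieri-type formula for isotropic Grassmannians in which both $t$ and $q$ are present.

Several of our tools are borrowed. The isomorphism that changes the degree is the shift used by Agnihotri and Woodward~\cite{AW} and Belkale~\cite{Be}, which underlies the Seidel products of~\cite{BCP1}. The action of the Weyl group on classes of cells is from~\cite{MNS}, and the transversality formula for characteristic classes goes back to Sch\"urmann~\cite{Sc}. Our operators are double-row transfer matrices in the sense of Sklyanin~\cite{Sk}. In type A, transfer matrices are known to give quantum products; see~\cite{MO,GKM}.

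Section~1 contains the definitions, the statement of the formula, and two examples, the first of which recovers the powers of 2 of~\cite{HB,So}. Section~2 studies the curves joining two Schubert cells. Section~3 proves the formula and extends it to non-maximal isotropic subspaces.

\section{Rational curves in isotropic Grassmannians}

All varieties are complex and quasi-projective. Let $V$ have a non-degenerate bilinear form $\beta$, either symmetric with $\dim V=2n+1$ (type B) or alternating with $\dim V=2n$ (type C). Put $\epsilon=1$ in type B and $\epsilon=2$ in type C. Choose a basis $e_{-n},\dots,e_n$, omitting $e_0$ in type C, with $\beta(e_{-i},e_i)=1$ for $i\geq0$ and $\beta(e_i,e_j)=0$ for $i+j\neq0$. Let $G$ be $SO(V)$ or $Sp(V)$, with diagonal torus $T$ and Weyl group $W$. Let $\cB$ be the Borel subgroup preserving each $\Span{e_i,\dots,e_n}$, and $\cB'$ its opposite. Write $x_i$ for the character of $T$ on $\Span{e_i}$, so that $x_{-i}=x_i^{-1}$.

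For $1\leq k\leq n$, let $X$ be the Grassmannian of isotropic $k$-planes in $V$. When $k=n$ we call it $B_n$ or $C_n$. Its $T$-fixed points are indexed by words $\mu=\mu(1)\cdots\mu(n)$ in the letters $-,0,+$ (read as $-1,0,1$) having $k$ nonzero letters:
$$
H_\mu:=\Span{e_i\mid i\in I_\mu},\qquad I_\mu:=\{j\mu(j)\mid\mu(j)\neq0\}.
$$
The Schubert cells are $\Omega_\mu:=\cB H_\mu$ and $\Omega'_\mu:=\cB'H_\mu$. When $k=n$, the positions of the letters $+$ form a strict partition, also written $\mu$, and $\Omega_\mu$ has codimension $|\mu|$.

Let $M_d$ be the variety of morphisms $\PP^1\to X$ of degree $d$ in the Pl\"ucker embedding. For $B_n$ only even $d$ occur, and the usual quantum parameter will be $q^2$. For a subspace $L\subset V$, define
\begin{align*}
\widetilde X_L&:=\{(\ell,H)\mid H\in X,\ \ell\in\PP(H\cap L)\},\\
M_d(\mu,\lambda)&:=\{f\in M_d\mid f(0)\in\Omega_\mu,\ f(\infty)\in\Omega'_\lambda\},\\
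M_d(\mu,\lambda,L)&:=\{(\ell,f)\mid f\in M_d(\mu,\lambda),\ (\ell,f(1))\in\widetilde X_L\}.
\end{align*}
If $k=n$ and $K$ is an isotropic $(n+1-m)$-plane, then $\widetilde X_K$ resolves the special Schubert variety $X_K$ of codimension $m$. If moreover $K$ is general and $|\lambda|=|\mu|+m$, then $M_0(\mu,\lambda,K)$ is the triple intersection of~\cite{So}.

We use the equivariant motivic Chern class~\cite{BSY,FRW,AMSS}, writing $t$ for the usual $-y$. Let $Y$ be a product of flag manifolds. Each $T$-equivariant morphism $Z\to Y$ has a class $\mc(Z)\in K_T(Y)[t]$. This class is additive over decompositions of $Z$ into invariant locally closed pieces, and it is compatible with products and push-forwards. For $Z$ smooth and projective it is the push-forward of $\sum_i(-t)^i\bigwedge^iT^*Z$. When $Y$ is a point it is the genus $\chi_t(Z)\in\mathbb Z[t]$. For instance, $\chi_t(\PP^{r-1})=[r]:=1+t+\dots+t^{r-1}$.

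Extend scalars to the local ring $\Lambda$ of $\mathbb Q(t)[x_1,\dots,x_n]$ at $x_1=\dots=x_n=1$. Setting $x_i=1$ forgets the torus. The class $\mc(Y)$ is now invertible, and $s(Z):=\mc(Z)/\mc(Y)$ is the \emph{motivic Segre class} of $Z$. On $X$, put
$$
s_\mu:=s(\Omega_\mu),\qquad s'_\mu:=s(\Omega'_\mu),\qquad\sigma_L:=s(\widetilde X_L).
$$
By triangularity, $\{s_\mu\}$ and $\{s'_\mu\}$ are $\Lambda$-bases, and $\sum_\mu s_\mu=1$.

Evaluation at $N\geq2$ distinct points of $\PP^1$ maps $M_d$ to $X^N$. Define
$$
\Span{\gamma_1,\dots,\gamma_N}:=\sum_{d\geq0}q^d\,\chi\bigl(X^N,\ \mc(M_d)\cdot\gamma_1\boxtimes\dots\boxtimes\gamma_N\bigr)\ \in\ \Lambda[[q]].
$$
Inserting the class $1$ forgets a point. For $N\leq3$ the form is symmetric and independent of the points. If $x_i=1$ and $\gamma_i=s(Z_i)$, then the coefficient of $q^d$ is the genus of the fiber product of $M_d$ with general translates of the $Z_i$, by Lemma~\ref{lem:transverse} below. At $q=0$ the two-point form is the perfect pairing $\chi(X,\mc(X)\gamma_1\gamma_2)$. Hence
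$$
\Span{\gamma_1\star\gamma_2,\gamma_3}=\Span{\gamma_1,\gamma_2,\gamma_3}
$$
defines a commutative product over $\Lambda[[q]]$ with unit $1$. It is the ordinary product when $q=0$.

\begin{thm}\label{thm:ring}
The product $\star$ is associative, and for any $N$ distinct points,
$\Span{\gamma_1,\dots,\gamma_N}=\Span{\gamma_1\star\dots\star\gamma_{N-1},\gamma_N}$.
\end{thm}

We now describe the coefficients of the formula. Set
$$
h(v):=\frac{1-v}{1-tv}.
$$
On words of any length, let $r_0$ negate the first letter, and for $i\geq1$ let $r_i$ exchange the letters in positions $i$ and $i+1$. With the convention $\mu(0)=0$, define linear operators on the span of the words by
$$
R_i(v)\,\mu:=
\begin{cases}
\mu&\text{if }\mu(i)=\mu(i+1),\\
(1-t\,h(v))\,\mu+h(v)\,r_i\mu&\text{if }\mu(i)<\mu(i+1),\\
(1-h(v))\,\mu+t\,h(v)\,r_i\mu&\text{if }\mu(i)>\mu(i+1).
\end{cases}
$$
On words of length $n+1$, put
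$$
U_n(u):=R_n(ux_n)\cdots R_1(ux_1)\,R_0(u^\epsilon)\,R_1(u/x_1)\cdots R_n(u/x_n).
$$
For letters $a,b$, let $U_{ab}=U_{ab}(u)$ be the matrix whose $(\lambda,\mu)$ entry is the coefficient of the word $\lambda a$ in $U_n(u)(\mu b)$. This entry is a weighted count of the subwords of $r_n\cdots r_1r_0r_1\cdots r_n$ that carry $\mu b$ to $\lambda a$. We identify $\mu$ with $s_\mu$, so that matrices indexed by words act on classes.

Let $K=\Span{e_m,\dots,e_n}$ with $1\leq m\leq n$. For a rational function $F(u)$ over $\mathbb Q(t,x)$ that is regular at $u=x_1=\dots=x_n=1$, put
\begin{equation}\label{eq:int}
\int_KF:=\chi\bigl(\PP K,\ \mc(\PP K)\,F(\cO(-1))\bigr)
=\sum_{j=m}^nF(x_j)\prod_{\substack{m\leq i\leq n\\i\neq j}}\frac{x_i-tx_j}{x_i-x_j}.
\end{equation}
The second equality is the localization formula. When all $x_i=1$, one expands $F$ in powers of $h=h(u)$, the Segre class of a hyperplane. Then $\int_Kh^j=[n+1-m-j]$ for $j\leq n-m$, and higher powers give $0$.

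\begin{thm}[Pieri-type Formula]\label{thm:pieri}
Let $k=n$ and $K=\Span{e_m,\dots,e_n}$. Then $\sigma_K\star s_\mu=\sum_\lambda c_{\lambda\mu}s_\lambda$, where the matrix $(c_{\lambda\mu})$ is
\begin{enumerate}
\item $\displaystyle\frac1{1-q^2}\int_K\left(\frac{U_{-+}+q^2t^{-1}U_{+-}}{h(u^2)}-q^2\right)$ \quad for $B_n$, and
\smallskip
\item $\displaystyle\frac1{(1-q)(1+tq)}\int_K\left(\frac{U_{-+}+q(U_{00}-1)+q^2U_{+-}}{h(u^2)}+tq(1-q)\right)$ \quad for $C_n$.
\end{enumerate}
\end{thm}

Here scalars stand for scalar matrices. The integrands are regular at $u=1$ because $U_n(1)=1$ (Lemma~\ref{lem:commute}).

\begin{cor}\label{cor:euler}
Let $k=n$, set $x_i=1$, and let $K$ be a general isotropic $(n+1-m)$-plane. Then for all $\mu$ and $\lambda$,
$$
\sum_dq^d\chi_t\bigl(M_d(\mu,\lambda,K)\bigr)=\sum_\nu c_{\nu\mu}\sum_dq^d\chi_t\bigl(M_d(\nu,\lambda)\bigr).
$$
The Euler characteristic of $M_d(\mu,\lambda,K)$ is the $(\lambda,\mu)$ entry, at $t=1$, of
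$$
\int_K\frac{U_{-+}}{h(u^2)},\qquad
\int_K\left(\frac{U_{-+}+U_{+-}}{h(u^2)}-1\right),\qquad\text{or}\qquad
\int_K\left(\frac{U_{00}-1}{h(u^2)}+1\right),
$$
according as $d=0$, $d>0$ is even, or $d$ is odd and $X=C_n$.
\end{cor}

\begin{proof}
The first identity is $\Span{s_\mu,\sigma_K,s'_\lambda}=\Span{\sigma_K\star s_\mu,s'_\lambda}$, interpreted through Lemma~\ref{lem:transverse}. Since
\begin{equation}\label{eq:h2}
h(u^2)=\frac{2h-(1+t)h^2}{1-th^2},\qquad h=h(u),
\end{equation}
we may set $t=1$ in it. Rescaling the coordinate of $\PP^1$ acts on $M_d(\nu,\lambda)$ without fixed points if $d>0$. The torus $T$ has one fixed point on $M_0(\nu,\lambda)$ if $\nu=\lambda$, and none otherwise. So at $t=1$ the right side is $c_{\lambda\mu}$, which we expand in powers of $q$.
\end{proof}

\begin{ex}
We recover the formula of~\cite{HB,So}. Let $q=0$, $x_i=1$, $\mu\subset\lambda$, and $|\lambda|=|\mu|+m$. The words $\mu+$ and $\lambda-$ correspond to partitions whose sizes differ by $n+1-m$. Each use of $r_j$ adds or removes a box in column $j+1$ of the unshifted diagram, and has weight divisible by $h$. By~\eqref{eq:h2}, only subwords that remove a box at every use contribute to $\int_KU_{-+}/h(u^2)$. Each contributes $\epsilon/2$ if it uses $r_0$, and $1/2$ otherwise.

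Comparing columns shows that $\lambda/\mu$ has at most one box in each column, and that $r_j$ is used, once, exactly when column $j+1$ of $\lambda/\mu$ is empty. If $r_{j-1}$ and $r_j$ are both used, then $\mu(j)$ forces their order, and so decides which occurrence of $r_j$ is taken. If $r_j$ is used and $r_{j-1}$ is not, either occurrence will do. This happens once for each of the $\delta$ components of $\lambda/\mu$ (maximal runs of nonempty columns), so there are $2^\delta$ subwords. The coefficient is therefore $2^{\delta-1}$ for $B_n$. For $C_n$ it is $2^{\delta-1}$ if $\lambda/\mu$ meets the first column, and $2^\delta$ if not.
\end{ex}

\begin{ex}
Let $X=C_2$, a three-dimensional quadric, and let $m=2$ and $x_i=1$. Then $X_K$ is a line and $\Omega_{++}$ is a point $o$. Modulo $h^2$, the operators $U_{-+}$, $U_{00}-1$, and $U_{+-}$ send $s_{++}$ to $0$, $2h(s_{-+}-(1+t)s_{++})$, and $2th\,s_{+-}$. Thus
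$$
\sigma_K\star s_{++}=\frac{q\,s_{-+}+tq^2s_{+-}}{(1-q)(1+tq)}-\frac q{1-q}\,s_{++}.
$$
Take $\lambda={+}{-}$, so that $\Omega'_\lambda$ is a line minus a point. The varieties $M_1({-}{+},\lambda)$, $M_0({+}{-},\lambda)$, and $M_1({+}{+},\lambda)$ are tori of dimensions $2$, $0$, and $1$. Corollary~\ref{cor:euler} gives
$$
\chi_t\bigl(M_2({+}{+},\lambda,K)\bigr)=(t-1)^2+t-(t-1)=t^2-2t+2.
$$
We can check this directly. These maps are conics. They correspond to the pairs $(H,H')\in X_K\times\Omega'_\lambda$ such that no two of $o,H,H'$ lie on a line of $X$. Such pairs form the complement in $\mathbb C\times\mathbb C^\times$ of a thrice-punctured $\PP^1$, which has genus $t(t-1)-(t-2)$.
\end{ex}

To prove the theorems, we first construct an operator $S$ that can be moved from one marked point to another, and so is a multiplication operator. We then show that multiplication by $\sigma_K$ is a linear combination of the identity and the $W$-conjugates of $S$, and that these conjugates are read off from the $U_{ab}(x_j)$.

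\section{Curves joining two Schubert cells}

From now on $k$ is arbitrary, and we work over the field $\mathbb Q(t,x)((q))$ when convenient.

\begin{lemma}\label{lem:transverse}
Let $M\to Y_1\times Y_2$ and $Z\to Y_1$ be morphisms, where $Y_1,Y_2$ are products of flag manifolds. The identity
$$
\mc(Z\times_{Y_1}M)=\mathrm{pr}_{2*}\bigl(s(Z)\cdot\mc(M)\bigr)
$$
holds on $Y_2$ in each of the following cases.
\begin{enumerate}
\item The map from $M$ is equivariant for a connected linear group that contains $T$ and is transitive on $Y_1$, and the map from $Z$ is $T$-equivariant.
\item The map from $M$ is $G$-equivariant, $Y_1=X\times X$, and $Z=\Omega_\mu\times\Omega'_\lambda$.
\item The torus is forgotten, $Y_1=X^N$, and $Z$ is replaced by a general translate under $G^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides are additive in $M$ and in $Z$. By equivariant compactification and resolution of singularities, we may replace $M$ and $Z$ by smooth projective varieties with the same equivariance. In (2), $Z$ is equivariant for $\cB\times\cB'$.

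The two maps to $Y_1$ are then transverse. In (1), $M\to Y_1$ is a submersion. In (3) this is Kleiman's theorem~\cite{Kl}. In (2), the pairs $(g,g')$ for which $(g,g')Z$ is transverse to $M$ contain a dense open set. They are stable under $G$ on the left and $\cB\times\cB'$ on the right, and the orbit of $(1,1)$ is dense, so they include $(1,1)$.

The fiber product is therefore smooth, with cotangent class $T^*Z+T^*M-T^*Y_1$. Transverse base change and the projection formula give the identity.
\end{proof}

In case (1), write $\mc(Z)=\sum_y\omega_y[\cO_y]$, summed over the $T$-fixed points of $Y_1$. Applying the lemma to $Z$ and to each $y$ gives
\begin{equation}\label{eq:fibers}
s(Z\times_{Y_1}M)=\sum_y\omega_y\,s(M_y),
\end{equation}
where $M_y$ is the fiber over $y$. If $Z$ is a smooth closed subvariety and $y\in Z$, then $\omega_y=\prod_\tau h(\tau)^{-1}$, where $\tau$ runs over the characters of $T^*_yZ$.

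The Weyl group acts on classes by translation, so that $w\,s(Z)=s(wZ)$. This action is semilinear: it sends $x_j$ to $x_{w(j)}$ and fixes $t$ and $q$. Since $G$ acts on $M_d$,
\begin{equation}\label{eq:W}
\Span{w\gamma_1,\dots,w\gamma_N}=w\Span{\gamma_1,\dots,\gamma_N}.
\end{equation}
The simple reflections are $r_0,\dots,r_{n-1}$, with roots $\alpha_0=x_1^\epsilon$ and $\alpha_i=x_{i+1}/x_i$. The next formula is from~\cite{MNS}. We include a proof to fix the conventions.

\begin{lemma}\label{lem:weyl}
We have $r_i(s_\mu)=R_i(\alpha_i^{-1})\,s_\mu$.
\end{lemma}

\begin{proof}
Let $P\supset\cB$ be the minimal parabolic subgroup for $r_i$. If $r_i\mu=\mu$, then $\Omega_\mu$ is $P$-stable and $s_\mu$ is invariant. Suppose $\mu(i)<\mu(i+1)$ and put $\nu=r_i\mu$. Then $P\times_\cB\Omega_\mu$ maps onto $\Omega_\mu\cup\Omega_\nu$, isomorphically over each cell. Apply~\eqref{eq:fibers} with $Z=Y_1=P/\cB$ to get
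$$
s_\mu+s_\nu=\frac{s_\mu}{h(\alpha_i)}+\frac{r_i(s_\mu)}{h(\alpha_i^{-1})}.
$$
Solving gives $r_i(s_\mu)=(1-t\,h(\alpha_i^{-1}))s_\mu+h(\alpha_i^{-1})s_\nu$. The formula for $r_i(s_\nu)$ follows, as $s_\mu+s_\nu$ is invariant.
\end{proof}

Let $z$ be the coordinate on $\PP^1$. Define an automorphism $\Pi=\Pi(z)$ of $V\otimes\mathbb C(z)$ as follows, with unlisted basis vectors fixed:
\begin{align*}
\text{type B:}&\quad e_n\mapsto ze_{-n},\quad e_{-n}\mapsto z^{-1}e_n,\quad e_0\mapsto-e_0;\\
\text{type C:}&\quad e_i\mapsto-ze_{i-n-1},\quad e_{-i}\mapsto e_{n+1-i}\quad(1\leq i\leq n).
\end{align*}
It preserves $\beta$ up to a scalar. For $z\neq0,\infty$, a multiple of $\Pi(z)$ lies in $G$ and represents a fixed element $p\in W$. Put $\theta(\mu):=\mu(n)$ in type B and $\theta(\mu):=\#\{j\mid\mu(j)=+\}$ in type C.

\begin{lemma}\label{lem:shift}
The rule $(\Pi f)(z)=\Pi(z)f(z)$ defines an isomorphism
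$$
M_d(\mu,\lambda)\ \xrightarrow{\ \sim\ }\ M_{d+\theta(\lambda)-\theta(\mu)}(p\mu,p\lambda).
$$
It carries the action of $\tau\in T$ to that of $p\tau p^{-1}$.
\end{lemma}

\begin{proof}
A morphism $f$ is the same as an isotropic $k$-dimensional subspace $\mathcal H$ of $V\otimes\mathbb C(z)$, so $\Pi$ permutes the set of all morphisms. Order the monomials $z^ae_i$ lexicographically by $(a,i)$. Then $f(0)\in\Omega_\mu$ if and only if the lowest monomials of the expansions at $0$ of nonzero vectors of $\mathcal H$ are the $z^ae_i$ with $i\in I_\mu$. In the same way, $\lambda$ is read from the highest monomials of the expansions at $\infty$.

We claim that on $\mathcal H$, up to sign, $\Pi$ commutes with taking the lowest or the highest monomial. In type C it preserves the order of the monomials. In type B it only exchanges the adjacent monomials $z^ae_n$ and $z^{a+1}e_{-n}$, for each $a$. If $z^ae_n$ is the lowest monomial of $v\in\mathcal H$, then the coefficient of $z^{2a+1}$ in $\beta(v,v)=0$ shows that $z^{a+1}e_{-n}$ does not occur in $v$. The symmetric statement holds at $\infty$, and the claim follows. Hence $(\Pi f)(0)\in\Omega_{p\mu}$ and $(\Pi f)(\infty)\in\Omega'_{p\lambda}$.

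Let $\xi$ be the Pl\"ucker vector of $f$, a nowhere vanishing polynomial vector of degree $d$. Choose $v_i\in\mathcal H$ with lowest monomial $e_i$, for $i\in I_\mu$. Their wedge is $\xi$ times a unit at $0$. By the claim, the Laurent polynomial $(\bigwedge^k\Pi)\xi$ has lowest exponent $\theta(\mu)$. Likewise its highest exponent is $d+\theta(\lambda)$, and it has no zero in $\mathbb C^\times$. So $z^{-\theta(\mu)}(\bigwedge^k\Pi)\xi$ is the Pl\"ucker vector of $\Pi f$, which gives the degree.

The resulting map on triples $(d,\mu,\lambda)$ is injective and $\Pi$ is a bijection on morphisms, so the map of the lemma is bijective. It and its inverse are linear in the Pl\"ucker vectors, so they are morphisms. The last assertion holds because $\Pi(z)$ represents $p$.
\end{proof}

Define $p$-semilinear operators by
$$
\pi(s_\mu):=q^{\theta(\mu)}s_{p\mu},\qquad\pi'(s'_\lambda):=q^{-\theta(\lambda)}s'_{p\lambda}.
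$$
Let $\rho:=r_{n-1}\cdots r_1r_0r_1\cdots r_{n-1}$ be the reflection that inverts $x_n$. We have $\rho=p$ in type B and $\rho=pr_0p^{-1}$ in type C. Accordingly put $\widehat\rho:=\pi$ in type B and $\widehat\rho:=\pi r_0\pi^{-1}$ in type C. Then
$$
S:=\widehat\rho\,\rho
$$
is an invertible \emph{linear} operator. Define $S'$ in the same way from $\pi'$.

Call a linear operator $O$ \emph{movable} if, for every $N$ and every choice of points, $\Span{\gamma_1,\dots,O\gamma_i,\dots,\gamma_N}$ is independent of $i<N$.

\begin{thm}\label{thm:move}
The operator $S$ is movable. The movable operators form a commutative algebra that is stable under conjugation by $W$, and each movable $O$ is $\star$-multiplication by $O(1)$.
\end{thm}

\begin{proof}
Choose the coordinate $z$ so that the first point is $0$ and the last is $\infty$. By Lemma~\ref{lem:transverse}(2),
$$
\Span{s_\mu,\gamma_2,\dots,\gamma_{N-1},s'_\lambda}=\sum_dq^d\chi\bigl(X^{N-2},\ \mc(M_d(\mu,\lambda))\cdot\gamma_2\boxtimes\dots\boxtimes\gamma_{N-1}\bigr).
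$$
At each of the other points, $\Pi$ acts on $X$ by a representative of $p$. The choice of representatives does not affect classes, since $T^{N-2}$ fixes every $T$-fixed point of $X^{N-2}$. Lemma~\ref{lem:shift} and semilinearity therefore give
$$
\Span{\pi\gamma_1,p\gamma_2,\dots,p\gamma_{N-1},\pi'\gamma_N}=p\Span{\gamma_1,\dots,\gamma_N}.
$$
Combining this with~\eqref{eq:W} and $\rho^2=1$, we obtain
$$
\Span{S\gamma_1,\gamma_2,\dots,\gamma_N}=\Span{\gamma_1,\dots,\gamma_{N-1},(S')^{-1}\gamma_N}.
$$
Any of the first $N-1$ points could have been placed at $0$, and the right side would be the same. So $S$ is movable.

Let $O_1$ and $O_2$ be movable. Then $\Span{O_1O_2\gamma,1,1,\gamma'}$ and $\Span{O_2O_1\gamma,1,1,\gamma'}$ both equal $\Span{\gamma,O_1(1),O_2(1),\gamma'}$. Hence $O_1$ and $O_2$ commute, and so their product is movable. Stability under $W$ follows from~\eqref{eq:W}. Finally, $\Span{O\gamma,1,\gamma'}=\Span{\gamma,O(1),\gamma'}$ says that $O\gamma=O(1)\star\gamma$.
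\end{proof}

\section{Pieri-type intersections in spaces of curves}

We first express $S$ through the matrices $U_{ab}$.

\begin{lemma}\label{lem:commute}
We have $\rho(s_\mu)=U_{n-1}(x_n^{-1})s_\mu$ and $U_n(1)=1$. Each $U_{ab}(u)$ commutes with $W$, where $W$ fixes $u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weyl} and semilinearity,
$$
r_{i_1}\cdots r_{i_l}(s_\mu)=R_{i_1}(\eta_1^{-1})\cdots R_{i_l}(\eta_l^{-1})s_\mu,\qquad\eta_j:=r_{i_1}\cdots r_{i_{j-1}}(\alpha_{i_j}).
$$
For the word defining $\rho$, the $\eta_j$ are
$$
x_n/x_{n-1},\ \dots,\ x_n/x_1,\ x_n^\epsilon,\ x_nx_1,\ \dots,\ x_nx_{n-1}.
$$
This is the first statement. The relation $r_i^2=1$ gives $R_i(v)R_i(v^{-1})=1$, and $R_0(1)=1$, so $U_n(1)=1$.

Now apply the first statement to the isotropic Grassmannians of rank $n+1$, with $x_{n+1}=u^{-1}$. The reflection inverting $x_{n+1}$ acts as the substitution $u\mapsto u^{-1}$ in coefficients, followed by $U_n(u)$. Both that reflection and that substitution commute with $r_0,\dots,r_{n-1}$, so $U_n(u)$ does too. These $r_i$ do not involve the last letter of a word, so they commute with each block $U_{ab}(u)$.
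\end{proof}

Put $\kappa:=t^{\epsilon-1}q$. For $j=\pm1,\dots,\pm n$, put
$$
\phi_j:=s(\{H\in X\mid e_j\in H\}),\qquad\psi_j:=s(\{H\in X\mid e_j\notin H^\perp\}).
$$
Thus $\phi_n$ and $\psi_n$ are the sums of the $s_\mu$ whose last letter is $+$ and $-$, respectively. Define
$$
\Phi(u):=
\begin{cases}
\dfrac{U_{-+}+qD+q^2t^{-1}U_{+-}}{(1-q)\,h(u^2)}-\dfrac q{1-q}&\text{in type B},\\[12pt]
\dfrac{U_{-+}+q(U_{00}-1)+q^2U_{+-}}{(1-q)\,h(u^2)}&\text{in type C},
\end{cases}
$$
where
$$
D=D(u):=\frac{(1-t^2u^2)U_{00}-(1-t)(tu^2U_{++}+U_{--})}{1-t^3u^2}.
$$
As $U_n(1)=1$, the numerators over $h(u^2)$ vanish at $u=1$. So $\Phi$ is regular at $u=x_1=\dots=x_n=1$.

\begin{lemma}\label{lem:Phi}
For $j=\pm1,\dots,\pm n$, the operator $\Phi(x_j)$ is movable, and it is $\star$-multiplication by $\phi_j-\kappa\psi_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:commute}, $w\Phi(x_n)w^{-1}=\Phi(x_{w(n)})$ for $w\in W$. Also $w\phi_n=\phi_{w(n)}$ and $w\psi_n=\psi_{w(n)}$. By Theorem~\ref{thm:move} we may therefore assume $j=n$.

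Put $v=x_n^2$ and $g=h(v)$. Let $E_{ab}$ change a last letter $b$ into $a$ and kill words with any other last letter. In type B, the definition of $\pi$ gives $\widehat\rho(s_\mu)=Js_\mu$ with
$$
J=q^{-1}E_{+-}+E_{00}+qE_{-+}.
$$
In type C, $p$ reverses and negates a word, and $p(\alpha_0^{-1})=v$. Lemma~\ref{lem:weyl} then gives $\widehat\rho(s_\mu)=Js_\mu$ with
$$
J=q^{-1}gE_{+-}+(1-tg)E_{--}+E_{00}+(1-g)E_{++}+qtgE_{-+}.
$$
Since $\widehat\rho$ inverts $x_n$ in coefficients, Lemma~\ref{lem:commute} shows that $S=JU_{n-1}(x_n)$. Since $\rho(1)=1=\sum_\mu s_\mu$, we also have $S(1)=J(\sum_\mu s_\mu)$. In both types this reads
\begin{equation}\label{eq:S1}
q\,(S-1)(1)=(1-q)\,g^{\epsilon-1}(\phi_n-\kappa\psi_n).
\end{equation}

Next, $R_n(1)=1$ implies $U_n(x_n)=R_n(v)U_{n-1}(x_n)$. Hence $U_{ab}(x_n)=A_{ab}U_{n-1}(x_n)$, where the $A_{ab}$ are the blocks of $R_n(v)$:
\begin{align*}
A_{-+}&=gE_{+-},\qquad A_{+-}=tgE_{-+},\\
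A_{--}&=E_{--}+(1-g)E_{00}+(1-g)E_{++},\\
A_{00}&=(1-tg)E_{--}+E_{00}+(1-g)E_{++},\\
A_{++}&=(1-tg)E_{--}+(1-tg)E_{00}+E_{++}.
\end{align*}
In type C, we see that $J=q^{-1}A_{-+}+A_{00}+qA_{+-}$. For type B, substitute $1-tg=\frac{1-t}{1-tv}$ and $1-g=\frac{(1-t)v}{1-tv}$ to find
$$
(1-t^2v)A_{00}-(1-t)(tvA_{++}+A_{--})=g\,(1-t^3v)E_{00},
$$
so that $D(x_n)=gE_{00}U_{n-1}(x_n)$. In both types it follows that
$$
\Phi(x_n)=\frac{q\,(S-1)}{(1-q)\,g^{\epsilon-1}}.
$$
Theorem~\ref{thm:move} and~\eqref{eq:S1} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The operator $O_\mu:=\prod_{j\in I_\mu}\Phi(x_j)$ is movable. At $q=0$, the class $O_\mu(1)$ is the ordinary product $\prod_{j\in I_\mu}\phi_j$. The class $\phi_j$ restricts to zero at a fixed point not containing $e_j$. At any other fixed point it restricts to $\prod_\tau h(\tau)\neq0$, where $\tau$ runs over the conormal characters. So $\prod_{j\in I_\mu}\phi_j$ is nonzero at $H_\mu$ and at no other fixed point, and the $O_\mu(1)$ form a basis over $\mathbb Q(t,x)((q))$.

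By Theorem~\ref{thm:move}, every $\star$-multiplication operator is therefore movable. These operators commute, so the commutative product $\star$ is associative. Moving all of them to the first point gives the formula for $\Span{\gamma_1,\dots,\gamma_N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieri}]
When $k=n$ no word contains the letter $0$. So $\psi_j=1-\phi_j$, and in type B we have $D(x_j)=0$. By Lemma~\ref{lem:Phi}, multiplication by $\phi_j$ is $(\Phi(x_j)+\kappa)/(1+\kappa)$.

Let $\cQ$ be the variety of isotropic lines in $V$. Apply~\eqref{eq:fibers} to $M=\{(\ell,H)\in\cQ\times X\mid\ell\subset H\}$ and $Z=\PP K$. This gives $\sigma_K=\sum_{j=m}^n\omega_j\phi_j$, where $\omega_j$ is the coefficient of $F(x_j)$ in~\eqref{eq:int}. Multiplication by $\sigma_K$ is thus $\int_K(\Phi+\kappa)/(1+\kappa)$, in which $D$ may be omitted. This is the stated matrix.
\end{proof}

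For $k<n$, the special Schubert varieties are defined by the subspaces $L=K$ and $L=K^\perp$, where $K=\Span{e_m,\dots,e_n}$. Put $\cQ_L:=\cQ\cap\PP L$. Write $\mc(\cQ_L)=\sum_j\omega_j[\cO_{\Span{e_j}}]$ on $\cQ$, and extend~\eqref{eq:int} by
$$
\int_LF:=\chi\bigl(\cQ,\ \mc(\cQ_L)F(\cO(-1))\bigr)=\sum_j\omega_jF(x_j).
$$
Here $\cQ_L$ is a projective space, except for $L=K^\perp$ in type B, when it is a quadric of odd rank (taken reduced).

\begin{thm}\label{thm:all}
Let $1\leq k\leq n$ and let $L$ be $K$ or $K^\perp$. Put $l:=1+\dim\cQ_L$ and $\Theta_L:=[k]-\int_L\Phi$. Then $\star$-multiplication by $\sigma_L$ has the matrix
$$
[k]-\frac{\Theta_L-\kappa\,t^{\,l-k}\,\Theta_{L^\perp}}{1-\kappa^2t^{2n-2k}}.
$$
\end{thm}

\begin{proof}
Let $Z_L:=\{(\ell,H)\in\cQ_L\times X\mid\ell\not\subset H^\perp\}$. By~\eqref{eq:fibers} and Lemma~\ref{lem:Phi}, $\int_L\Phi$ is multiplication by $\sigma_L-\kappa\,s(Z_L)$.

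A $\cB$-equivariant map $Z\to X$ is $T$-equivariantly a product over each cell $\Omega_\mu$. So $s(Z)=\sum_\mu\chi_t(Z_{H_\mu})s_\mu$, where $Z_{H_\mu}$ is the fiber. Let $i=\dim H_\mu\cap L^\perp$. The fiber of $\widetilde X_{L^\perp}$ over $H_\mu$ has genus $[i]$. The fiber of $Z_L$ is $\cQ_L\setminus\cQ_{L\cap H_\mu^\perp}$, and $L\cap H_\mu^\perp$ has codimension $k-i$ in $L$. Either both $\cQ_L$ and $\cQ_{L\cap H_\mu^\perp}$ are the full projective spaces, or both are quadrics of odd rank, since the two subspaces are then coordinate subspaces containing $e_0$. A quadric of odd rank has the genus of a hyperplane. In either case the fiber of $Z_L$ has genus
$$
[l]-[l-k+i]=t^{\,l-k}([k]-[i]).
$$
Therefore $s(Z_L)=t^{\,l-k}([k]-\sigma_{L^\perp})$, and $\Theta_L$ is multiplication by
$$
([k]-\sigma_L)+\kappa\,t^{\,l-k}([k]-\sigma_{L^\perp}).
$$
The same holds with $L$ and $l$ replaced by $L^\perp$ and $2n-l$. Solving these two linear equations gives the formula.
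\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item
At $t=0$, Theorem~\ref{thm:pieri} is a Pieri-type formula in the equivariant quantum $K$-theory ring $QK_T(X)$, in a suitable basis. (Every entry of $U_{+-}$ is divisible by $t$.) To see this, let $Q$ be $q^2$ for $B_n$ and $q$ for $C_n$. Let $\cO_\mu$ be the class of the structure sheaf of $\overline{\Omega_\mu}$, which at $t=0$ is the sum of the $s_\nu$ over its cells~\cite{AMSS}. Let $\Gamma$ send $\cO_\mu$ to the class of the union of the lines meeting $\overline{\Omega_\mu}$. It comes from a $G$-equivariant correspondence, so it commutes with $W$.

We use three published facts. The elements $Q^d\cO_\nu$ are partially ordered, with $Q^e\cO_\mu\leq Q^d\cO_\nu$ when $\overline{\Omega_\mu}$ and $\overline{\Omega'_\nu}$ are joined by a rational curve whose class is at most $d-e$ times that of a line~\cite{BCMP}. Up to a constant power of $q$, the Seidel map $\cO_\mu\mapsto q^{\theta(\mu)}\cO_{p\mu}$ is an automorphism of this order~\cite{BCP1}. Its $p$-semilinear extension is $p$ followed by multiplication by a unit of $QK_T(X)[q^{\pm1}]$~\cite{BCP2}.

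Put $\Psi:=(1-Q)\sum_{d\geq0}Q^d\Gamma^d$. Then $\Psi(1)=1$, and $\Psi(\cO_\mu)/(1-Q)$ is the sum of the $Q^ds_\nu$ with $Q^d\cO_\nu\geq\cO_\mu$. So $\Psi^{-1}\pi\Psi$ is the semilinear Seidel map. As $W$ acts on $QK_T(X)$ by ring automorphisms~\cite{MNS}, $\Psi^{-1}S\Psi$ and its conjugates are multiplication operators there. By Section~3, $(c_{\lambda\mu})|_{t=0}$ is then the matrix, in the basis $\Psi^{-1}(s_\mu)$, of multiplication by
$$
\Psi^{-1}[\cO_{X_K}]=\frac{[\cO_{X_K}]-Q}{1-Q}.
$$
The last equality holds because the lines meeting $X_K$ cover $X$.

\item
Our special class is that of $\widetilde X_K$. For $k=n$, replacing it by $X_K$ changes nothing when $t=0$, or when the general triple intersection is finite. In other cases a map $f$ is counted with weight $[\dim f(1)\cap K]$. By the proof of Theorem~\ref{thm:ring}, the operators $\Phi(x_j)$ generate all multiplication operators, so they determine every structure constant of $\star$. We have not found a closed formula for the general structure constant, nor for multiplication by $s(X_K)$.

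\item
The formulas above are not free of cancellation. We have not treated non-maximal even orthogonal Grassmannians or isotropic flag manifolds.
\end{enumerate}

\end{document}
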